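\documentclass{amsart}
\title[The Osserman-type inequality for CMC-1 faces]{%
  The sharp Osserman-type inequality and compact\\
  mean curvature one faces in de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Roman{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{example}[theorem]{Example}
 \newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
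\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cmcone}{\mbox{CMC-$1$}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{abstract}
 Fujimori, Rossman, Umehara, Yamada and Yang proved that the hyperbolic
 Gauss map of a complete constant mean curvature one (\cmcone) face in
 de Sitter $3$-space, of genus $\gamma$ with $n$ ends, has degree at least
 $\gamma+n-1$. They asked whether compact \cmcone{} faces exist.

 We extend their inequality to weakly complete faces, with a sharp
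 correction term. We then show that the bound $\gamma+n-1$ is attained by
 a complete face for all but five pairs $(\gamma,n)$, and that for those
 five there is no complete face of finite degree. In particular, a compact
 \cmcone{} face of genus $\gamma$ exists if and only if $\gamma\ge3$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $F$ be a holomorphic null immersion of the universal cover of a
Riemann surface $M^2$ into $\SL_2\C$. If its projection to de Sitter space
$S^3_1=\SL_2\C/\SU_{1,1}$ is single-valued on $M^2$ and not everywhere
singular, it is a spacelike surface of mean curvature one with
singularities, called a {\em \cmcone{} face} \cite{F}. Extending a result
of \cite{F}, Fujimori, Rossman, Umehara, Yamada and Yang \cite{FRUYY1}
proved that a complete \cmcone{} face is defined on a compact Riemann
surface $\overline M^2$ with $n$ points removed, and that its hyperbolic
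Gauss map $G$ satisfies
\begin{equation}\tag{$*$}\label{eq:oss}
   2\deg(G)\ge-\chi(\overline M^2)+2n,
\end{equation}
with equality exactly when all ends are regular and properly embedded.
They showed by an example that \eqref{eq:oss} can fail for weakly complete
faces, whose singular sets need not be compact. They also asked whether
the case $n=0$ occurs.

Our first result locates the failure of \eqref{eq:oss}. We call an end
{\em logarithmic\/} if $dF\,F^{-1}$ has a simple pole there.

\begin{introtheorem}\label{thm:I}
 Let $f\colon M^2\to S^3_1$ be a weakly complete \cmcone{} face with
 $\deg(G)<\infty$. Then $M^2$ is a compact Riemann surface $\overline M^2$
 with a finite number $n$ of points removed, and
 \begin{equation}\tag{$**$}\label{eq:oss2}
   2\deg(G)\ge-\chi(\overline M^2)+2n-n_0,
 \end{equation}
 where $n_0$ is the number of logarithmic ends. Equality holds if and only
 if all poles of $dF\,F^{-1}$ have order at most $2$. Every logarithmic
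 end is parabolic of the second kind.

 Moreover, equality is attained for every genus $\gamma\ge3$, every
 $n\ge0$ and every even $n_0$ with $0\le n_0\le n$.
\end{introtheorem}

Thus \eqref{eq:oss} remains true in the presence of hyperbolic ends and of
incomplete elliptic ends. Note that equality in \eqref{eq:oss2} forces
$n_0$ to be even. The inequality itself follows from a count of zeros and
poles like that in \cite{UY}. The main work of this paper is the
construction of faces attaining equality, which settles the sharpness of
\eqref{eq:oss} for every topological type:

\begin{introtheorem}\label{thm:II}
 For integers $\gamma,n\ge0$, the following are equivalent{\rm:}
 \begin{enumerate}
  \item Some complete \cmcone{} face of genus $\gamma$ with $n$ ends
        attains equality in \eqref{eq:oss}.
  \item Some complete \cmcone{} face of genus $\gamma$ with $n$ ends has
        $\deg(G)<\infty$.
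  \item $(\gamma,n)\notin\{(0,0),\,(1,0),\,(2,0),\,(1,1),\,(2,1)\}$.
 \end{enumerate}
\end{introtheorem}

The case $n=0$ answers the question of \cite{FRUYY1}:

\begin{introtheorem}\label{thm:III}
 A compact \cmcone{} face of genus $\gamma$ exists if and only if
 $\gamma\ge3$. For each such $\gamma$, infinitely many conformal types occur.
\end{introtheorem}

The necessity of $\gamma\ge3$ was observed in \cite{FRUYY1}. Faces of genus
zero attaining equality in \eqref{eq:oss} are given in \cite{F,LY,FRUYY1},
and faces of type $(\gamma,n)=(1,2)$ in \cite{FRUYY2}; see \cite{FMP} for
further examples of positive genus. Fujimori and Rossman \cite{FR} found
numerical evidence for the types $(\gamma,2)$ with $\gamma\le20$.
Theorem~\ref{thm:II} contains affirmative answers, for \cmcone{} faces, to
the first question of Problem~1 and to Problem~2 in \cite{FRUYY2}. For
maximal surfaces in Minkowski $3$-space, examples of high genus with embedded
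ends are constructed in \cite{CDKM}. A compact \cmcone{} face amounts to a
holomorphic $\mathfrak{sl}_2\C$-valued $1$-form which has real monodromy,
and which is nilpotent and nowhere zero. Without the last two requirements,
such forms are constructed in \cite{BDHH,LM}.

Three known ideas enter our construction. Reflections reduce the period
problem, as in \cite{RUY,FRUYY2,FR}. The Riemann surface is taken close to a
degenerate one, as in Traizet's opening of nodes \cite{T}. Real monodromy is
obtained from the oscillation of solutions, in the spirit of Klein \cite{K}.
The surfaces are not small deformations of maximal surfaces. Along a long
neck with hyperbolic monodromy, the invariant Hermitian forms rotate, so the
period condition on that neck can be solved by adjusting its length. For
$n\le1$ there is one further neck, on which nothing rotates, and we close it
by means of a resonance.

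Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:ineq} we prove
\eqref{eq:oss2} and exclude the five exceptional types.
Section~\ref{sec:sym} turns the period problem for symmetric faces into
linear algebra in $\R^4_1$. We study building blocks in
Section~\ref{sec:blocks}, join them in Section~\ref{sec:chains}, and finish
the proofs in Section~\ref{sec:ex}. Appendix~\ref{app} contains a lemma on
ordinary differential equations.

\section{Preliminaries}\label{sec:prelim}
\subsection*{The representation formula}
We regard $\R^4_1$ as the space $\Herm(2)$ of matrices
\[
  X=\begin{pmatrix}x_0+x_3&x_1+ix_2\\x_1-ix_2&x_0-x_3\end{pmatrix},
  \qquad \inner XX=-\det X,
\]
so that $S^3_1=\{\det X=-1\}$. Let $e_3=\operatorname{diag}(1,-1)$. By
\cite[Theorem 1.9]{F}, the \cmcone{} faces on a connected Riemann surface
$M^2$ are the single-valued maps $f=Fe_3F^*$, where $F$ is a holomorphic
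immersion of the universal cover into $\SL_2\C$ with
\[
  F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,
  \qquad |g|\not\equiv1 .
\]
The form
\begin{equation}\label{eq:alpha}
  \alpha:=dF\,F^{-1}=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\omega_\#
\end{equation}
is single-valued, holomorphic and nowhere zero on $M^2$. Here $G$ is the
{\em hyperbolic Gauss map}. The {\em Hopf differential\/}
$Q=\omega\,dg=\omega_\#\,dG$ satisfies
\begin{equation}\label{eq:schwarz}
  S(g)-S(G)=2Q,
\end{equation}
where $S$ is the Schwarzian derivative. We let $4\pi\deg(G)\in[0,\infty]$ be
the spherical area of $G$, counted with multiplicity.

\begin{lemma}\label{lem:rep}
 Let $\alpha$ be a nowhere vanishing holomorphic form on $M^2$ as on the
 right of \eqref{eq:alpha}, with $G$ nonconstant. If $f\colon M^2\to S^3_1$
 satisfies $df=\alpha f+f\alpha^*$, then $f$ is a \cmcone{} face with
 hyperbolic Gauss map $G$. Its line element is
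 $ds=|wfw^*|\,|\omega_\#|$, where $w=(1,-G)$.
\end{lemma}
\begin{proof}
 Solve $dF=\alpha F$ with $Fe_3F^*=f$ at one point. Then $Fe_3F^*=f$
 everywhere. If $g$ were constant, then $F\cdot(g,1)^T$, and hence $G$,
 would be constant. So $f$ is a face. With $v=(G,1)^T$ and $y=fw^*$, we have
 $df=\omega_\#vy^*+\overline{\omega_\#}\,yv^*$. Hence
 $-\det df=|\det(v,y)|^2|\omega_\#|^2=|wy|^2|\omega_\#|^2$.
\end{proof}

\subsection*{Completeness}
We use the terminology of \cite{FRUYY1}. A face is {\em complete\/} if
$ds^2$ agrees with a complete Riemannian metric outside a compact set. It is
{\em weakly complete\/} if it is an $S^3_1$-horosphere (for which $M^2=\C$,
$G$ is constant and $\omega_\#=dz$), or if $G$ is nonconstant and
\[
  ds^2_\#:=(1+|G|^2)^2|\omega_\#|^2=|\alpha|^2
\]
is complete. A punctured end $z=0$ is {\em $g$-regular\/} if
$S(g)=(a+o(1))z^{-2}dz^2$ for some $a\in\C$. It is {\em elliptic},
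{\em parabolic\/} or {\em hyperbolic\/} according to the monodromy of $F$ in
$\SU_{1,1}$. A $g$-regular parabolic end is of the {\em first kind\/} if
$a=1/2$, and of the {\em second kind\/} otherwise.

\begin{fact}[{\cite[Proposition 1.17, Theorem 3.10]{FRUYY1}}]\label{fact}
 A complete \cmcone{} face is weakly complete. Each of its ends is a
 $g$-regular puncture, and is elliptic or parabolic of the first kind.
\end{fact}

\section{The Osserman-type inequality}\label{sec:ineq}
The next proposition gives the first paragraph of Theorem~\ref{thm:I}.

\begin{proposition}\label{prop:count}
 Let $f$ be weakly complete with $\deg(G)<\infty$. Then
 $M^2=\overline M^2\setminus\{p_1,\dots,p_n\}$ with $\overline M^2$ compact,
 $\alpha$ has a pole of some order $d_j\ge1$ at $p_j$, and
 \begin{equation}\label{eq:count}
   2\deg(G)=-\chi(\overline M^2)+d_1+\dots+d_n .
 \end{equation}
 If $d_j=1$, then $p_j$ is a $g$-regular parabolic end of the second kind.
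\end{proposition}
\begin{proof}
 For the horosphere, $n=1$ and $d_1=2$. Otherwise $ds^2_\#$ is a complete
 metric of nonpositive curvature and total curvature $-4\pi\deg(G)$. By
 Huber's theorem \cite{H}, $M^2$ is a finitely punctured compact surface. By
 the Great Picard theorem, $G$ is meromorphic on $\overline M^2$. After a
 rigid motion, $G(p_j)\ne\infty$ for all $j$. Then $|\omega_\#|$ is complete
 at $p_j$, so $\omega_\#$ has a pole there by \cite[Lemma 9.6]{O}. Its order
 is $d_j$. The zeros of $\omega_\#$ are the poles of $G$, with doubled
 multiplicity. This gives \eqref{eq:count}.

 Let $m_j\ge1$ be the local degree of $G$ at $p_j$. From $Q=\omega_\#\,dG$,
 \begin{equation}\label{eq:ordQ}
   \Ord_{p_j}Q=m_j-1-d_j .
 \end{equation}
 Suppose $d_j=1$. The residue $N$ of $\alpha$ is nonzero and nilpotent. Its
 eigenvalues coincide, so the monodromy is conjugate to
 $\exp(2\pi iN)\ne\id$, which is parabolic. Since $\Ord_{p_j}Q\ge-1$,
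 \eqref{eq:schwarz} gives $a=(1-m_j^2)/2\ne1/2$.
\end{proof}

We call $d_j$ the {\em order\/} of the end $p_j$.

\begin{proposition}\label{prop:five}
 There is no complete \cmcone{} face with $\deg(G)<\infty$ of type
 $(\gamma,n)=(0,0)$, $(1,0)$, $(2,0)$, $(1,1)$ or $(2,1)$.
\end{proposition}
\begin{proof}
 Such a face is not a horosphere, so $G$ is nonconstant. If $n=0$, then
 $\deg(G)=\gamma-1$, which is impossible for $\gamma\le2$.

 Let $n=1$, write $p,m,d$ for $p_1,m_1,d_1$, and normalize $G(p)=0$. By
 Fact~\ref{fact} and \eqref{eq:schwarz}, $\Ord_pQ\ge-2$. The entry
 $G\omega_\#=QG/dG$ of $\alpha$ has order $\Ord_pQ+1$ at $p$, and is
 holomorphic elsewhere. By the residue theorem it is holomorphic at $p$ too.
 So \eqref{eq:ordQ} gives $d\le m\le\deg(G)$. Since
 $d=2\deg(G)-2\gamma+2$ is positive, we obtain
 \[
   \gamma\le\deg(G)\le2\gamma-2 .
 \]
 This excludes $\gamma=1$. If $\gamma=2$, then $\deg(G)=d=m=2$. Take a
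 coordinate at $p$ with $G=z^2$. The hyperelliptic involution is
 $z\mapsto-z$, and it changes the sign of every holomorphic $1$-form. Thus
 $G\omega_\#=(c+O(z^2))\,dz$ with $c\ne0$. By \eqref{eq:schwarz}, $g$ is a
 ratio of two solutions of
 \[
   \psi''+\Bigl(-\frac{3}{4z^2}+\frac{2c}{z}+O(z)\Bigr)\psi=0 .
 \]
 A solution $z^{-1/2}(1+a_1z+\cdots)$ would require $a_1=2c$ and $2ca_1=0$.
 Hence a log-term occurs, and the end is parabolic with $a=-3/2$. This
 contradicts Fact~\ref{fact}.
\end{proof}

\section{The period problem for symmetric faces}\label{sec:sym}
Let $\Sigma$ be the sphere $\C\cup\{\infty\}$ or a torus
$(\C\setminus\{0\})/(x\sim e^Tx)$, $T>0$, with coordinate $x=e^u$. Let
$\Phi$ and $h$ be meromorphic functions on $\Sigma$ which are real for real
$x$, such that $\Phi$ has a zero or pole of odd order. Let $\overline M^2$ be
the double cover of $\Sigma$ on which $G:=\sqrt\Phi$ is defined, and set
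\begin{equation}\label{eq:data}
  \alpha=\frac18\begin{pmatrix}1&-G\\1/G&-1\end{pmatrix}h\,du,\qquad
  \Gamma=\frac1{\sqrt2}
  \begin{pmatrix}G^{1/2}&-G^{1/2}\\-G^{-1/2}&-G^{-1/2}\end{pmatrix}.
\end{equation}
The substitution $F=\Gamma Y$ transforms $dF=\alpha F$ into
\begin{equation}\label{eq:ode}
  Y'=\Omega Y,\qquad
  \Omega=\frac14\begin{pmatrix}0&b\\b-h&0\end{pmatrix},\qquad
  b=\frac{\Phi'}{\Phi}\qquad\Bigl({}'=\frac d{du}\Bigr).
\end{equation}
A matrix with eigenvalues $\pm\mu/2$ is said to have {\em exponent\/} $\mu$,
and the exponent of a simple pole of $\Omega\,du$ is that of its residue. If
$(b,h)$ is a constant $(\beta,\eta)$, then $\Omega$ has exponent
\[
   \mu(\beta,\eta):=\tfrac12\sqrt{\beta(\beta-\eta)} .
\]

\subsection*{Mirrors}
We work on the strip $\cS=\{0\le\Im u\le\pi\}$, and assume that all poles of
$\Omega$ in $\cS$ are simple and lie on $\partial\cS$. Let $\cH$ be the space
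of functions $X=YX_0Y^*$ on $\cS\setminus\{\text{poles}\}$, where $Y$ is a
fundamental solution of \eqref{eq:ode} and $X_0\in\Herm(2)$. Since $\det X$ is
constant, $\cH$ is a Lorentzian vector space, and evaluation at any point is
an isometry onto $\R^4_1$.

A {\em mirror\/} is a horizontal interval $I\subset\cS$, free of poles, on
which $\Omega$ is real. The components of
$\partial\cS\setminus\{\text{poles}\}$ are mirrors, which we call
{\em sides}. Transport along a mirror is by matrices in $\SL_2\R$, so
\[
   I(X):=\Im X_{12}\big|_I
\]
is a constant. In this way we regard $I$ as a unit spacelike covector on
$\cH$. The reflection $r_I$ in its kernel transposes the values of $X$ on
$I$. If $I(X)=0$ and $\det X=-1$, then $X$ is real on $I$, and there
\begin{equation}\label{eq:real}
 \begin{aligned}
  X_{11}'&=\tfrac12bX_{12},&\quad X_{22}'&=\tfrac12(b-h)X_{12},\\
  X_{12}'&=\tfrac14\bigl(bX_{22}+(b-h)X_{11}\bigr),&\quad
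  X_{12}^2&=1+X_{11}X_{22}.
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:angle}
 \begin{enumerate}
  \item If two sides $I,J$ meet at a pole of exponent $\mu$, then
        $|\inner IJ|=|\cos\pi\mu|$. Moreover, $I=\pm J$ as covectors if and
        only if the monodromy of \eqref{eq:ode} about the pole is $\pm\id$.
  \item Suppose $(b,h)\to(\beta,\eta)$ as $\Re u\to+\infty$
        {\rm(}or $-\infty${\rm)}. If two mirrors $I,J$ extend to infinity in
        that direction at vertical distance $v$, then
        $|\inner IJ|=|\cos(v\mu(\beta,\eta))|$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The trace of $r_Jr_I$ is $4\inner IJ^2$, and for $E\in\SL_2\C$ the trace of
 $X\mapsto EXE^*$ is $|\trace E|^2$.

 (1) Say the pole is real. The continuation of $X$ across $I$ is
 $(r_IX)(\bar u)^T$. Continuing back across $J$ gives $r_Jr_IX$. So $r_Jr_I$
 is the action of the monodromy matrix, whose eigenvalues are
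 $e^{\pm i\pi\mu}$.

 (2) Let $E$ be the transport along a vertical segment from $I$ to $J$. On
 values at the initial point, $r_Jr_I$ is the action of $E^{-1}\overline E$.
 As the segment moves to infinity, the trace of this matrix tends to
 $2\cos(v\mu(\beta,\eta))$.
\end{proof}

We will use repeatedly that three covectors with negative Gram determinant
are independent, and that their common kernel is a spacelike line.

\begin{proposition}\label{prop:face}
 Suppose $\alpha$ in \eqref{eq:data} has no zeros, and let $M^2$ be the
 complement of its poles in $\overline M^2$. Let $X\in\cH$ satisfy
 \begin{equation}\label{eq:period}
   \det X=-1,\qquad I(X)=0\quad\text{for every side }I,
 \end{equation}
 and also $X(u+T)=X(u)$ if $\Sigma$ is a torus. Then $f=\Gamma X\Gamma^*$
 defines a weakly complete \cmcone{} face on $M^2$.

 Consider an end lying over a simple pole of $\Omega\,du$ with exponent
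 $\mu>0$, $\mu\notin\Z$. It is complete if $h\,du$ has a pole there, or if
 $h\,du\ne0$ there and $\mu>1$.
\end{proposition}
\begin{proof}
 By \eqref{eq:period}, the rule $X(\bar u)=X(u)^T$ extends $X$ to a
 single-valued solution on $\Sigma$ minus the poles. Since $|\det\Gamma|=1$
 and the sign of $G^{1/2}$ does not affect $f$, we get a single-valued
 solution of $df=\alpha f+f\alpha^*$ with $\det f=-1$, away from a finite
 subset of $M^2$. It extends over this subset because $\alpha$ is holomorphic
 there. By Lemma~\ref{lem:rep}, $f$ is a face, and it is weakly complete
 because $\alpha$ has a pole at each end. Since
 $w\Gamma=\sqrt2\,G^{1/2}(1,0)$ and $\omega_\#=h\,du/(8G)$,
 \[
    ds=\tfrac14|X_{11}|\,|h\,du| .
 \]
 Let $\xi$ be a coordinate of $\Sigma$ centered at a pole as in the
 statement. There are vector solutions
 $y_\pm=\xi^{\pm\mu/2}(v_\pm+O(\xi))$, where $v_\pm$ are eigenvectors of the
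 residue. The residue is invertible and off-diagonal, so the components of
 $v_\pm$ are nonzero. As $X$ is single-valued and $e^{2\pi i\mu}\neq1$, we
 have $X=a_+y_+y_+^*+a_-y_-y_-^*$, with $a_+a_-\ne0$. Thus $|X_{11}|$ is
 comparable to $|\xi|^{-\mu}$, and $ds$ is nondegenerate and complete near
 $\xi=0$.
\end{proof}

\section{Building blocks}\label{sec:blocks}
A {\em block\/} is the system \eqref{eq:ode} for
\[
   \Phi=x^{\beta_-}\varphi(z),\qquad h=\eta\,\theta(z),\qquad
   z=\varepsilon x,
\]
where $\beta_-\in\Z$, $\eta>0$, $\varepsilon=\pm1$, and $(\varphi,\theta)$ is
one of the following:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|l}
 \text{type}&\varphi&\theta&\text{branch points}&\text{ends}\\\hline
 \bA&(1-z)^{\pm1}&1&1&\text{none}\\
 \bB&(1-z)^{\pm3}&1&1&\text{one of order }2\\
 \bC&\bigl(\frac{1-z}{1-cz}\bigr)^2&\frac{1-cz}{1-z}&0&\text{two of order }2\\
 \bD&(1+\sigma z-z^2)^{\pm1}&1&2&\text{none}\\
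 \bL&(1-z)^{\pm2}&1&0&\text{two of order }1
\end{array}
\]
Here $\sigma\in\R$, and $c>1$ is a constant close to $1$. We take
$\varepsilon=1$ unless stated otherwise. As $\Re u\to\mp\infty$, $(b,h)$ has
{\em limits\/} $(\beta_-,\eta)$ and $(\beta_+,\theta(\infty)\eta)$. We denote
a block by symbols such as $(\beta_-)\bA(\beta_+)$; the difference
$\beta_+-\beta_-$ determines the sign of the power in $\varphi$.

The last two columns count the branch points of $\overline M^2\to\Sigma$ and
the poles of $\alpha$ over $0<|x|<\infty$. Indeed, at such a branch point $du$
has a simple zero, while $G$ has order $\pm1$ (types $\bA$, $\bD$) or $\pm3$
(type $\bB$). For types $\bC$ and $\bL$, $G$ has order $\pm1$ at the two
points over $z=1$. Over $z=1/c$, the pole of $G$ cancels the zero of $h$. In
particular, $\alpha$ has no zeros.

The exponents of the poles of $\Omega$ are $1/2$ for $\bA$ and $\bD$, $3/2$
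for $\bB$, and $1$ for $\bL$. In the last case the monodromy is not
$\pm\id$, since $\alpha$ has a nonzero nilpotent residue. For $\bC$, the
exponent at $z=1$ is $\sqrt{1-(c-1)\eta/2}\in(0,1)$. At $z=1/c$ the monodromy
is $-\id$, since $\alpha$ is holomorphic there. By Lemma~\ref{lem:angle} the
two sides at $z=1/c$ have the same kernel. From now on we ignore this pole and
count them as one side. Then a block of type $\bD$ has four sides, and every
other block has three.

A pair $(\beta,\eta)$ is called {\em oscillatory\/} if $0<\beta<\eta$. Then
$\mu(\beta,\eta)=i\kappa$ with $\kappa>0$.

\begin{lemma}\label{lem:three}
 Suppose a block has an oscillatory limit, bounded by the sides $W$ and $W'$,
 and let $V$ be another side. Then $\ker W\cap\ker W'$ is a spacelike plane,
 and $V,W,W'$ are independent. So their common kernel is a spacelike line.
\end{lemma}
\begin{proof}
 Since $|\inner W{W'}|=\cosh\pi\kappa>1$, the covectors $W,W'$ span a
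 Lorentzian plane. In such a plane, two unit spacelike vectors which are not
 parallel have inner product of absolute value greater than $1$. But $V$
 meets one of the two sides, say $W$, at a pole, and Lemma~\ref{lem:angle}
 gives $|\inner VW|\le1$ and $V\ne\pm W$. So $V$ is not in this plane.
\end{proof}

\subsection*{Blocks with four sides}
We use type $\bD$ only as $(-1)\bD(1)$ or $(1)\bD(-1)$. These two systems are
exchanged by $Y(u)\mapsto e_3Y(i\pi-u)$, so it suffices to study the first.
Let $V,V'$ be the lower and upper sides bounding the limit with $\beta=-1$,
and let $W,W'$ be the other lower and upper sides. We identify $\cH$ with
$\R^4_1$ by evaluation at $i\pi/2$, and set
\[
   \Delta(\sigma,\eta):=\det(V,V',W,W').
\]
This function is real analytic. The map $X\mapsto X(\bar u+i\pi)^T$ takes the
solutions for $\sigma$ to those for $-\sigma$, and carries $(V,V',W,W')$ to
$(-V',-V,-W',-W)$. It acts on $\R^4_1$ with determinant $-1$. Hence
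\begin{equation}\label{eq:odd}
   \Delta(-\sigma,\eta)=-\Delta(\sigma,\eta).
\end{equation}
For $\sigma=0$, the line $Z=\{\Im u=\pi/2\}$ is a mirror, and this map is
$r_Z$.

\begin{lemma}\label{lem:D}
 Let $\eta>1$, and suppose that $\mu:=\mu(-1,\eta)$ satisfies
 $\cos\pi\mu\ne0$. Then $\Delta(\sigma_0,\eta)\Delta(-\sigma_0,\eta)<0$ for
 all sufficiently small $\sigma_0>0$.
\end{lemma}
\begin{proof}
 By \eqref{eq:odd} and analyticity, it suffices to show that
 $\Delta(\cdot,\eta)\not\equiv0$. Suppose the contrary. Take
 $\sigma=e^{-m}-e^m$ with $m$ large, so that the poles are $u=-m$ and
 $u=m+i\pi$. As $m\to\infty$, the system converges near these points to the
 blocks $(-1)\bA(0)$, with sides $V,V',W$, and $(0)\bA(1)$, with sides
 $V',W,W'$. By Lemma~\ref{lem:angle}, the Gram determinants of these two
 triples tend to $-\cos^2\pi\mu<0$ and $-\cosh^2\pi\kappa<0$. As $\Delta=0$,
 there is therefore an $X$ satisfying \eqref{eq:period}, and it is bounded
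 independently of $m$ at any fixed distance from either pole.

 For real $s\in(-m,m)$ put $\delta=m-|s|$. All constants below are independent
 of $m$. For $\delta\ge1$ we have $b=O(e^{-\delta})$ on the segment
 $[s,s+i\pi]$, so $\Omega$ is close to a nilpotent matrix there. After a fixed
 diagonal conjugation, $\|\Omega(s)\|\le1/8$ for $\delta$ larger than a
 constant. Integrating from the nearer end gives $X(s)=O(e^{\delta/4})$.
 Transport along $[s,s+i\pi]$ gives
 \[
   0=V'(X)-W(X)=\frac{\pi\eta}4X_{11}(s)+O\bigl(e^{-\delta}\|X(s)\|\bigr).
 \]
 Thus $X_{11}=O(e^{-3\delta/4})$, and $X_{12}^2=1+O(e^{-\delta/2})$ by
 \eqref{eq:real}. So there is a constant $\delta_1$ such that
 $|X_{22}'|\ge\eta/8$ on $[-m+\delta_1,m-\delta_1]$. But $X_{22}$ is bounded
 at both endpoints of this interval, a contradiction for large $m$.
\end{proof}

\subsection*{Resonance}
The exponent $\mu(-1,\eta)=\sqrt{1+\eta}/2$ equals $2$ when $\eta=15$. We will
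use this value to close up the surface.

\begin{lemma}\label{lem:res}
 Suppose that one limit of a block is $(-1,15)$ and the other is oscillatory.
 If the block is of type $\bD$, let $\sigma=0$ and keep the notation above.
 Otherwise let $V,V'$ be the sides bounding the limit $(-1,15)$, and $W$ the
 third side. Let $y\ne0$ be a vector solution of \eqref{eq:ode} which decays
 towards the limit $(-1,15)$. Then $W(yy^*)\ne0$, and $V,V',W$ are independent.
\end{lemma}
\begin{proof}
 The solution $y$ is unique up to a constant factor. So on each mirror
 extending in the direction of decay, $y$ is a constant multiple of a real
 solution. Thus $V$ and $V'$, and also $Z$ for type $\bD$, annihilate the null
 vector $yy^*$.

 If there are three sides, the oscillatory limit is bounded by $W$ and one of
 $V,V'$. Both assertions then follow from Lemma~\ref{lem:three}, since a
 spacelike plane contains no null vector.

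 For type $\bD$, we have $|\inner ZW|=\cosh(\pi\kappa/2)>1$. So
 $\ker Z\cap\ker W$ is spacelike, and $W(yy^*)\ne0$. It remains to show that
 $V$ and $V'=-V+2\inner VZZ$ are independent. This holds because
 $|\inner VZ|=|\cos\pi|=1$, and because $V$ and $Z$ are not parallel, as
 $\inner VW=0\ne\inner ZW$.
\end{proof}

\section{Chains of blocks}\label{sec:chains}
Consider a word $(\beta_0)\mathsf P_1(\beta_1)\cdots\mathsf P_k(\beta_k)$ made
of $k\ge2$ blocks, with data $\varphi_j,\theta_j,\varepsilon_j$, together with
a number $\eta>0$. Set $\eta_0=\eta$ and
$\eta_j=\theta_j(\infty)\eta_{j-1}$. The $j$-th block is understood to have
the limits $(\beta_{j-1},\eta_{j-1})$ and $(\beta_j,\eta_j)$.

\begin{definition}
 The word is a {\em chain\/} if $(\beta_j,\eta_j)$ is oscillatory for
 $1\le j\le k-1$. An {\em open chain\/} is a chain with fixed $\eta$, such that
 for $j=0,k$ we have $\beta_j\in\{\pm1,\pm2\}$, $\mu(\beta_j,\eta_j)>0$ and
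 $2\mu(\beta_j,\eta_j)\notin\Z$. A {\em closed chain\/} is a chain without
 blocks of type $\bC$, in which $\beta_0=\beta_k=-1$, the number $\eta$ varies
 near $15$, and $\prod_j\varphi_j(\varepsilon_jx)$ is positive at $x=\infty$.
\end{definition}

We place the blocks at real numbers $0=s_1<\dots<s_k$, with large gaps
$L_j=s_{j+1}-s_j$, and set
\[
  \Phi_0(x)=\prod_{j=1}^k\varphi_j(\varepsilon_je^{-s_j}x),\qquad
  h=\eta\prod_{j=1}^k\theta_j(\varepsilon_je^{-s_j}x).
\]
For an open chain, $\Sigma$ is the sphere and $\Phi=x^{\beta_0}\Phi_0$. For a
closed chain, $\Phi_0(0)=1$, and summation by parts gives
\[
   \Phi_0(\infty)=e^T,\qquad T:=\sum_{j=1}^{k-1}(\beta_j+1)L_j .
\]
Hence the convergent product
\[
  \Phi(x)=\frac1x\prod_{\nu\ge0}\Phi_0(e^{-\nu T}x)
                 \prod_{\nu\ge1}\bigl(e^{-T}\Phi_0(e^{\nu T}x)\bigr)
\]
satisfies $\Phi(e^Tx)=\Phi(x)$, and we take $\Sigma$ to be the corresponding
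torus. In this case we put $s_{k+1}=s_1+T$. The additional gap
$L_k=s_{k+1}-s_k=\sum_{j<k}\beta_jL_j$ is also large.

In both cases $\alpha$ has no zeros, and each block contributes the branch
points and ends listed in Section~\ref{sec:blocks}. For an open chain, there
is in addition one end over $x=0$, which is a branch point, if
$|\beta_0|=1$, and there are two ends over $x=0$ if $|\beta_0|=2$. These ends
have order $2$. The same holds for $x=\infty$ and $\beta_k$.

\begin{theorem}\label{thm:chain}
 For each open or closed chain, one can choose arbitrarily large gaps, the
 parameters $\sigma$ of the blocks of type $\bD$, and in the closed case
 $\eta$, so that \eqref{eq:data} gives a weakly complete \cmcone{} face. All
 of its ends of order $2$ are complete.
\end{theorem}
\begin{proof}
 For large gaps, the exponents at the ends of order $2$ satisfy the hypotheses
 of Proposition~\ref{prop:face}. So we need only find $X$ as in that
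 proposition.

 Let $p$ denote the collection of the parameters $\sigma$, together with
 $\eta$ in the closed case. It ranges over a small compact box $\cP$ centered
 at $\sigma=0$ (and $\eta=15$), which we will shrink finitely many times. All
 limits are taken as $\min_jL_j\to\infty$, and are uniform in $p$.

 We call $\{s_j<\Re u<s_{j+1}\}$ the {\em $j$-th neck}, and write $\Omega_j$
 for the constant matrix given by $(\beta_j,\eta_j)$. The formulas for $\Phi$
 and $h$ show the following.
 \begin{enumerate}
  \item[(a)] $\Omega(s_j+\cdot\,)$ converges to the matrix of the $j$-th
        block, locally uniformly away from the poles.
  \item[(b)] There are constants $C$ and $\delta_0$ such that
        $\|\Omega(u)-\Omega_j\|\le Ce^{-\delta}$ on the $j$-th neck, whenever
        the distance $\delta$ from $\Re u$ to $\{s_j,s_{j+1}\}$ is at least
        $\delta_0$.
 \end{enumerate}
 For each block we select three sides: $V,W,W'$ for type $\bD$, and all sides
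 otherwise. By Lemma~\ref{lem:three}, the selected sides of the $j$-th block
 annihilate a solution $\Xi^j$ of that block with $\det\Xi^j=-1$. It is unique
 up to sign, and we take it continuous in $p$. By (a), the corresponding three
 sides of the chain annihilate an $X^j\in\cH$, continuous in all parameters,
 with
 \[
    \det X^j=-1,\qquad X^j(s_j+\cdot\,)\longrightarrow\Xi^j .
 \]
 In the closed case we also put $X^{k+1}(u)=X^1(u-T)$. Steps 1 and 2 concern
 the closed case only.

 \smallskip\noindent{\bf Step 1.}
 {\it After shrinking $\cP$, we can choose the signs of $\Xi^1$ and $\Xi^k$ so
 that $X^k\ne-X^{k+1}$ for all large gaps.}

 Increase $\delta_0$ so that $b\le-1/2$ on the real interval
 $[s_k+\delta_0,s_{k+1}-\delta_0]$. Let $C_0$ be a uniform bound for
 $|X^k_{11}|$ at its left endpoint and for $|X^{k+1}_{11}|$ at its right
 endpoint. By \eqref{eq:real}, the functions $\Xi^k_{11}(s)$ and
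 $\Xi^1_{11}(-s)$ have only simple zeros for $s\ge\delta_0$. Choose
 $\delta_1>\delta_0+4C_0$ at which neither vanishes when $p$ is the center of
 $\cP$. Shrink $\cP$ and choose the signs so that both are positive at
 $\delta_1$ for all $p\in\cP$.

 Suppose $X:=X^k=-X^{k+1}$ for large gaps. Then $X_{11}$ has a zero
 $s_*\in[s_k+\delta_1,s_{k+1}-\delta_1]$. Replacing $X$ by $-X$ if necessary,
 we have $X_{12}(s_*)=-1$. Both $b$ and $b-h$ are negative on our interval. So
 by \eqref{eq:real}, the conditions $X_{11},X_{22}\ge0$, $X_{12}\le-1$ are
 preserved as $s$ increases, and the conditions $X_{11},X_{22}\le0$,
 $X_{12}\le-1$ are preserved as $s$ decreases. One of these two sets of
 conditions holds at $s_*$. Hence $X_{11}'\ge1/4$ between $s_*$ and one of the
 endpoints. At that endpoint $|X_{11}|\ge(\delta_1-\delta_0)/4>C_0$, a
 contradiction.

 \smallskip\noindent{\bf Step 2.} {\it The last neck.}
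 Let $V,V'$ be the sides bounding the $k$-th neck. Let $W_k$ and $W_{k+1}$ be
 the sides called $W$ in Lemma~\ref{lem:res}, for the blocks at $s_k$ and
 $s_{k+1}$. By that lemma and (a), after shrinking $\cP$, both triples
 $V,V',W_k$ and $V,V',W_{k+1}$ are independent.

 Put $\mu=\mu(-1,\eta)$. Conjugate by a matrix in $\SL_2\R$, continuous in
 $\eta$, so that $\Omega_k=\operatorname{diag}(\mu/2,-\mu/2)$; this does not
 change $\Im X_{12}$. Identify $X\in\cH$ with its value at $s_k+L_k/2$, and let
 $m=L_k/2-\delta_0$. By (a), (b) and Lemma~\ref{lem:asy}\,(2), applied to each
 half of the neck,
 \begin{alignat*}{2}
   V&\to\Im X_{12},&\qquad V'&\to\Im(e^{i\pi\mu}X_{12}),\\
   e^{-\mu m}W_k&\to w_kX_{22},&\qquad e^{-\mu m}W_{k+1}&\to w_{k+1}X_{11}.
 \end{alignat*}
 Here $w_k$ and $w_{k+1}$ are the values $W(yy^*)$ for the two blocks. They
 are continuous in $p$, and nonzero on a small $\cP$ by Lemma~\ref{lem:res}.
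 Thus, with a suitable normalization of the determinant,
 \begin{equation}\label{eq:E0}
   E_\eta:=e^{-2\mu m}\det(V,V',W_k,W_{k+1})
   \longrightarrow w_kw_{k+1}\sin\pi\mu .
 \end{equation}
 The limit changes sign as $\eta$ crosses $15$.

 \smallskip\noindent{\bf Step 3.} {\it Blocks of type $\bD$.}
 If the $j$-th block is of type $\bD$, with parameter $\sigma$ and unselected
 side $V'$, then
 \begin{equation}\label{eq:ED}
    E_\sigma:=V'(X^j)\longrightarrow\rho\,\Delta(\sigma,\eta_j),
 \end{equation}
 where $\rho$ is continuous and nowhere zero on $\cP$. Such a block is the
 first or last of the chain, so Lemma~\ref{lem:D} applies at the center of
 $\cP$. We fix a small range $[-\sigma_0,\sigma_0]$ for $\sigma$, and then, in
 the closed case, a small range for $\eta$. The limit in \eqref{eq:ED} then has
 opposite nonzero signs on the two faces $\sigma=\pm\sigma_0$ of $\cP$.

 \smallskip\noindent{\bf Step 4.} {\it The oscillatory necks.}
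 Let $1\le j\le k-1$. After conjugation by a diagonal matrix in $\SL_2\R$,
 \[
   \Omega_j=\frac{\kappa_j}2\begin{pmatrix}0&1\\-1&0\end{pmatrix},
   \qquad\kappa_j>0 .
 \]
 For real $s$, the action of $e^{s\Omega_j}$ on $\R^4_1$ fixes $x_0,x_2$ and
 multiplies $\zeta:=x_1+ix_3$ by $e^{i\kappa_js}$. Identify $X\in\cH$ with its
 value at $s_j+L_j/2$. By (b), the two sides bounding the neck converge to the
 covectors $x_2$ and $x_2\cosh\pi\kappa_j+x_0\sinh\pi\kappa_j$. So their common
 kernel $\Pi_j$ converges to $\{x_0=x_2=0\}$, and $\zeta$ is injective on
 $\Pi_j$. Both $X^j$ and $X^{j+1}$ are unit vectors in $\Pi_j$. By
 Lemma~\ref{lem:asy}\,(1),
 \[
   e^{-i\kappa_jL_j/2}\zeta(X^j)\qquad\text{and}\qquad
   e^{i\kappa_jL_j/2}\zeta(X^{j+1})
 \]
 converge to continuous functions of $p$, of modulus one. Since $\cP$ is
 contractible, there is a continuous function $\vartheta_j\colon\cP\to\R$ with
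 \[
   \zeta(X^j)\overline{\zeta(X^{j+1})}
     =e^{i(\kappa_jL_j-\vartheta_j(p))}+o(1).
 \]
 For a large integer $N$, we now set
 \[
    L_j=\frac{2\pi N+\vartheta_j(p)+t_j}{\kappa_j},\qquad t_j\in[-1,1].
 \]
 Then, as $N\to\infty$,
 \begin{equation}\label{eq:Ej}
   E_j:=\Im\bigl(\zeta(X^j)\overline{\zeta(X^{j+1})}\bigr)
   \longrightarrow\sin t_j ,
 \end{equation}
 while the real part tends to $\cos t_j>0$. So $E_j=0$ implies $X^j=X^{j+1}$.

 \smallskip\noindent{\bf Step 5.} {\it Conclusion.}
 Fix a large $N$. To each coordinate of the box $\cP\times[-1,1]^{k-1}$ we have
 attached a continuous function $E_\eta$, $E_\sigma$ or $E_j$. By
 \eqref{eq:E0}--\eqref{eq:Ej}, it has opposite signs on the two faces where
 that coordinate is extremal. By the Poincar\'e--Miranda theorem \cite{M},
 these functions have a common zero. There $X:=X^1=\dots=X^k$ is annihilated by
 all sides of all $k$ blocks, which finishes the open case.

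 In the closed case, the four covectors in \eqref{eq:E0} are dependent. So the
 two independent triples of Step 2 have the same kernel, and $X^k=\pm X^{k+1}$.
 By Step 1 the sign is $+$. Thus $X$ has period $T$, and hence it is
 annihilated by every side.
\end{proof}

\section{Faces attaining equality}\label{sec:ex}
We first treat two types for which a single block suffices. Faces of these
types are already known \cite{FRUYY2,LY}.

\begin{example}[Genus one with two ends]\label{ex:12}
 Take the block $(-1)\bD(1)$ with $\sigma=0$ and $\eta=1/2$. The exponents of
 its limits are $\mu_\mp=\sqrt{1\pm\eta}/2$, and $\mu_-+\mu_+<1$. So the Gram
 determinant of $V,W,Z$ is
 \[
    1-\cos^2(\pi\mu_-/2)-\cos^2(\pi\mu_+/2)<0 .
 \]
 A unit vector in their common kernel is fixed by $r_Z$, and hence satisfies
 \eqref{eq:period}. Proposition~\ref{prop:face} gives a complete face of genus
 one with two ends of order $2$.
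\end{example}

\begin{example}[Genus zero with three ends]\label{ex:03}
 Take the block $(2)\bA(1)$ with $\eta$ slightly less than $1$. The exponents
 of its limits lie in $(0,1)$, and tend to $1/\sqrt2$ and $0$ as $\eta\to1$.
 The Gram determinant of the three sides tends to $-\cos^2(\pi/\sqrt2)<0$. So
 we get a complete face of genus zero with three ends of order $2$.
\end{example}

For integers $a,l,q\ge0$, let $\mathsf U$ denote the word
\[
   \mathsf U=(1)\,[\bA(2)\bA(1)]^a\,[\bL(3)\bL(1)]^l\,[\bC(1)]^q,
\]
where a power means repetition. We use the following chains, with $q=0$ in the
closed ones, and with $c$ so close to $1$ that all $\eta_j$ are close to
$\eta$. The last two columns give the numbers of ends of order $2$ and $1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|c|c}
  &\text{word}&\text{kind}&\gamma&n-n_0&n_0\\\hline
 1&(-1)\bD\,\mathsf U\,\bD(-1)&\text{closed}&3+a&0&4l\\
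 2&(-1)\bD\,\mathsf U\,\bA(2)\bB(-1)&\text{closed}&3+a&1&4l\\
 3&(-1)\bD\,\mathsf U\,\bD(-1)&\text{open, }\eta=4&2+a&2+2q&4l\\
 4&(-1)\bD\,\mathsf U\,\bA(2)\bB(-1)&\text{open, }\eta=4&2+a&3+2q&4l\\
 5&(-1)\bD(1)[\bC(1)]^q\bA(2)&\text{open, }\eta=5/4&1&3+2q&0\\
 6&(-1)\bB(2)[\bC(2)]^q\bB(-1)&\text{open, }\eta=4&1&4+2q&0\\
 7&(2)\bA(1)[\bC(1)]^q\bA(2)&\text{open, }\eta=5/4&0&4+2q&0\\
 8&(-2)\bB(1)[\bC(1)]^q\bA(2)&\text{open, }\eta=5/4&0&5+2q&0
\end{array}
\]
The genus is found from the number of branch points, which is $2\gamma-2$ over
a torus and $2\gamma+2$ over the sphere. All inner entries satisfy
$0<\beta_j<\eta$. For the outer entries of the open chains,
$4\mu(\beta,\eta)^2$ is $5$, $9/4$, $3/2$ or $13/2$, so $2\mu$ is positive and
not an integer. For the closed chains, the sign of $\varphi(\varepsilon x)$ for
large positive $x$ is $+1$ for type $\bL$, $-1$ for type $\bD$, and
$-\varepsilon$ for types $\bA$ and $\bB$. If a block of type $\bA$ or $\bB$ is
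present, we choose its $\varepsilon$ to make the product positive. Otherwise
there are exactly two blocks of type $\bD$, and the product is already
positive. So Theorem~\ref{thm:chain} applies to every row.

\begin{proof}[Proof of Theorem~\ref{thm:II}]
 Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:five}.
 Assume (3). By \eqref{eq:count}, we need a complete face all of whose ends
 have order $2$. Take $l=0$ in the table. Rows 1 and 2 cover $\gamma\ge3$,
 $n\le1$. Rows 3 and 4 cover $\gamma\ge2$, $n\ge2$. Rows 5 and 6 cover
 $\gamma=1$, $n\ge3$, and rows 7 and 8 cover $\gamma=0$, $n\ge4$. The types
 $(1,2)$ and $(0,3)$ are Examples~\ref{ex:12} and \ref{ex:03}. Finally, the
 horosphere has type $(0,1)$ and $\deg(G)=0$, and the elliptic catenoid
 \cite[Example 5.4]{F} has type $(0,2)$ and $\deg(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
 By Proposition~\ref{prop:count}, only the last assertion remains. Rows 1--4
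 prove it when $n_0\equiv0\pmod4$. In these rows, with $a\ge1$, we may replace
 the first block by $(-1)\bL(1)$. This lowers the genus by one and adds two
 logarithmic ends, which covers $n_0\equiv2\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
 A compact face is complete and has $\deg(G)<\infty$, so the first assertion is
 the case $n=0$ of Theorem~\ref{thm:II}. In row 1 with $l=0$, the period $T$
 can be taken arbitrarily large, so infinitely many non-isomorphic tori
 $\Sigma$ occur. A compact Riemann surface of genus $\gamma\ge3$ has only
 finitely many holomorphic involutions, and hence is a double cover of only
 finitely many of these tori.
\end{proof}

The complete faces above have properly embedded ends, by the equality
criterion for \eqref{eq:oss}. Our proof does not decide whether different ends
intersect, so it leaves the following question (cf.\ \cite[Problem 1]{FRUYY2}).

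\begin{problem*}
 For which $(\gamma,n)$ with $n\ge2$ is there a complete \cmcone{} face that is
 embedded outside a compact subset of $S^3_1$?
\end{problem*}

\appendix
\section{Transport along a long neck}\label{app}
The following is a standard form of asymptotic integration.

\begin{lemma}\label{lem:asy}
 Let $R_m$ be continuous $2\times2$ matrix functions on $[0,m]$ with
 $\|R_m(s)\|\le Ce^{-s}$, which converge locally uniformly to $R$ as
 $m\to\infty$. Let $\Psi_m$ solve $\Psi_m'=(\Omega_0+R_m)\Psi_m$ with
 $\Psi_m(0)=\id$, where $\Omega_0$ is constant.
 \begin{enumerate}
  \item If $\Omega_0$ is real and skew-symmetric, then
        $e^{-m\Omega_0}\Psi_m(m)$ converges to a limit depending only on
        $\Omega_0$ and $R$.
  \item If $\Omega_0=\operatorname{diag}(\mu/2,-\mu/2)$ with $\mu>0$, then
        $e^{-\mu m/2}\Psi_m(m)^{-1}$ converges to the matrix with columns $0$
        and $y(0)$. Here $y$ is the solution of $y'=(\Omega_0+R)y$ with
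        $e^{\mu s/2}y(s)\to(0,1)^T$ as $s\to\infty$.
 \end{enumerate}
 If the data depend continuously on a parameter in a compact set, and the
 hypotheses hold uniformly, then the convergence is uniform and the limits are
 continuous.
\end{lemma}
\begin{proof}
 In case (1), $H_m(s)=e^{-s\Omega_0}\Psi_m(s)$ satisfies
 \[
   H_m(s)=\id+\int_0^se^{-t\Omega_0}R_m(t)e^{t\Omega_0}H_m(t)\,dt .
 \]
 In case (2), $H_m(s)=e^{-\mu(m-s)/2}\Psi_m(s)\Psi_m(m)^{-1}$ satisfies
 \[
   H_m(s)=K(m-s)-\int_s^mK(t-s)R_m(t)H_m(t)\,dt,\qquad
   K(t)=\operatorname{diag}(e^{-\mu t},1).
 \]
 In each case, the $\nu$-th term of the series obtained by iteration has norm
 at most $C^\nu/\nu!$. By dominated convergence we may let $m\to\infty$ term by
 term, uniformly in the parameter. This proves (1). In case (2), the limit $H$
 satisfies
 \[
   H(s)=\operatorname{diag}(0,1)-\int_s^\infty K(t-s)R(t)H(t)\,dt .
 \]
 So its first column is $0$, and its second column is $e^{\mu s/2}y(s)$.
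\end{proof}

\begin{thebibliography}{FRUYY2}
\bibitem[BDHH]{BDHH}
 I.~Biswas, S.~Dumitrescu, L.~Heller and S.~Heller,
 {\it Holomorphic $\mathfrak{sl}(2,\C)$-systems with Fuchsian monodromy},
 with an appendix by T.~Mochizuki, arXiv preprint (2021).
\bibitem[CDKM]{CDKM}
 H.~Chen, A.~Dhochak, P.~Kumar and S.~R.~R.~Mohanty,
 {\it Singularities on maxfaces constructed by node-opening},
 arXiv:2402.11965.
\bibitem[F]{F}
 S.~Fujimori,
 {\it Spacelike CMC $1$ surfaces with elliptic ends in de Sitter $3$-space},
 Hokkaido Math. J. {\bf35} (2006), 289--320.
\bibitem[FMP]{FMP}
 S.~Fujimori, S.~G.~Mohamed and M.~Pember,
 {\it Maximal surfaces in Minkowski $3$-space with non-trivial topology and
 corresponding CMC $1$ surfaces in de Sitter $3$-space},
 Kobe J. Math. {\bf33} (2016).
\bibitem[FR]{FR}
 S.~Fujimori and W.~Rossman,
 {\it Higher genus mean curvature $1$ catenoids in hyperbolic and de Sitter
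 $3$-spaces}, arXiv:0904.3988.
\bibitem[FRUYY1]{FRUYY1}
 S.~Fujimori, W.~Rossman, M.~Umehara, K.~Yamada and S.-D.~Yang,
 {\it Spacelike mean curvature one surfaces in de Sitter $3$-space},
 Comm. Anal. Geom. {\bf17} (2009), 383--427; arXiv:0706.0973.
\bibitem[FRUYY2]{FRUYY2}
 S.~Fujimori, W.~Rossman, M.~Umehara, K.~Yamada and S.-D.~Yang,
 {\it New maximal surfaces in Minkowski $3$-space with arbitrary genus and
 their cousins in de Sitter $3$-space},
 Results Math. {\bf56} (2009), 41--82; arXiv:0910.2768.
\bibitem[H]{H}
 A.~Huber,
 {\it On subharmonic functions and differential geometry in the large},
 Comment. Math. Helv. {\bf32} (1957), 13--72.
\bibitem[K]{K}
 F.~Klein,
 {\it Bemerkungen zur Theorie der linearen Differentialgleichungen zweiter
 Ordnung}, Math. Ann. {\bf64} (1907), 175--196.
\bibitem[LM]{LM}
 Y.~Lin and V.~Markovi\'c,
 {\it Holomorphic curves in compact quotients of $\SL(2,\C)$},
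 arXiv:2605.24943.
\bibitem[LY]{LY}
 S.~Lee and S.-D.~Yang,
 {\it A spinor representation for spacelike surfaces of constant mean
 curvature $-1$ in de Sitter three-space},
 Osaka J. Math. {\bf43} (2006), 641--663.
\bibitem[M]{M}
 C.~Miranda,
 {\it Un'osservazione su un teorema di Brouwer},
 Boll. Un. Mat. Ital. (2) {\bf3} (1940), 5--7.
\bibitem[O]{O}
 R.~Osserman, {\it A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.
\bibitem[RUY]{RUY}
 W.~Rossman, M.~Umehara and K.~Yamada,
 {\it Irreducible constant mean curvature $1$ surfaces in hyperbolic space
 with positive genus}, T\^ohoku Math. J. {\bf49} (1997), 449--484.
\bibitem[T]{T}
 M.~Traizet, {\it Opening nodes on horosphere packings}, arXiv:1403.7956.
\bibitem[UY]{UY}
 M.~Umehara and K.~Yamada,
 {\it A duality on CMC-$1$ surfaces in hyperbolic space, and a hyperbolic
 analogue of the Osserman inequality},
 Tsukuba J. Math. {\bf21} (1997), 229--237.
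\end{thebibliography}
\end{document}
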